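\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}\,}
\title{\bf $C_1$-cofiniteness and associated varieties of extensions of vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Arakawa, van Ekeren and Moreau conjectured that a finite extension $V\subset W$ of vertex operator algebras induces a dominant morphism $X_W\to X_V$ of associated varieties. We prove this when $V$ is an affine vertex operator algebra at an arbitrary noncritical level. In this case the morphism is finite and surjective, and $W$ is quasi-lisse if and only if $V$ is. We also prove surjectivity when $V$ is any quasi-lisse vertex operator algebra and $W$ is a split extension by $C_1$-cofinite modules, even if the extension is not finite or conformal. Both proofs use the differential equations given by $C_1$-cofiniteness, with a point of $X_V$ placed at infinity.
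\end{abstract}

\section{Introduction}

For a vertex algebra $V$, Zhu \cite{Z} introduced the Poisson algebra $R_V=V/C_2(V)$. Its maximal spectrum $X_V$ is the associated variety of $V$ \cite{A1}. Following Arakawa and Kawasetsu \cite{AK}, a finitely strongly generated $V$ is called quasi-lisse if $X_V$ has finitely many symplectic leaves.

An inclusion $V\subset W$ gives a Poisson morphism $X_W\to X_V$, which need not be dominant. For the Heisenberg subalgebra of a rank-one lattice vertex operator algebra, it maps a point to a line. We call $W$ a \emph{finite extension} of $V$ if the two algebras have the same conformal vector and $W$ is a finite direct sum of simple $V$-modules. Arakawa, van Ekeren and Moreau conjectured in the introduction of \cite{AvEM} that $X_W\to X_V$ is dominant for finite extensions. The conjecture arose in their study of collapsing levels, where $V$ is an affine vertex operator algebra and $W$ is a $\mathcal W$-algebra. See \cite{Mc} for its relation to the rationality of subalgebras.

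Two kinds of results were available. The first concerns fixed points of a finite group. Miyamoto \cite{M1} showed that $C_2$-cofiniteness descends to the fixed points of a solvable group. Recently Riesen \cite{R} proved $X_{W^G}=X_W/G$ for every finite group $G$, when $W$ is simple, strongly finitely generated and connected graded.

The second concerns affine $V$. If $W$ is $C_2$-cofinite, the integrability theorem of Dong and Mason \cite{DM} applies. More generally, Arakawa's results on Drinfeld--Sokolov reduction \cite{A2} detect whether a nilpotent point lies in the image of $X_W$. This suffices at the admissible levels considered in \cite{AvEM}. But $X_V$ often contains non-nilpotent points \cite{AM}, and the levels at which this happens were recently classified by Adamovi\'c, Dai and Sun \cite{ADS}. Drinfeld--Sokolov reduction does not see these points, and it is not available for a general quasi-lisse $V$.

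In this paper we treat both of these situations. We call $V$ \emph{affine} if it is strongly generated by $\g=V_1$, the Lie algebra $\g$ is reductive, and the conformal vector is
\begin{equation}\label{sugawara}
\omega=\frac12\sum_a (J_a)_{(-1)}(J^a)_{(-1)}\one
\end{equation}
for a symmetric invariant tensor $\sum_aJ_a\otimes J^a\in\g\otimes\g$. This includes the simple affine algebras $L_k(\g)$ for all $k\ne-h^\vee$, and tensor products of these with one another and with Heisenberg algebras. Our main result is the following:

\begin{thm}\label{main}
Let $V=\bigoplus_{n\in\N}V_n$ be a finitely strongly generated vertex operator algebra with $V_0=\C\one$. Let $W=\bigoplus_{n\in\frac12\N}W_n$ be a graded vertex algebra with $\dim W_n<\infty$ which contains $V$ as a graded subalgebra. Then $X_W\to X_V$ is surjective in each of the following cases:
\begin{enumerate}
\item $V$ is affine and $W$ is a finite extension of $V$.
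\item $V$ is quasi-lisse, $V$ is a direct summand of the graded $V$-module $W$, and every finitely generated graded $V$-submodule of $W$ is $C_1$-cofinite.
\end{enumerate}
\end{thm}

\begin{cor}\label{main-cor}
In Case 1, the morphism $X_W\to X_V$ is finite, $\dim X_W=\dim X_V$, and $W$ is quasi-lisse if and only if $V$ is. In Case 2, if $W$ is $C_2$-cofinite, then so is $V$.
\end{cor}

These results are proved in Section 5. Case 1 settles the conjecture for affine $V$. In particular, a finite extension of $L_k(\g)$ is quasi-lisse exactly at the levels listed in \cite{ADS}. Case 2 gives the conjecture for $C_1$-cofinite extensions of quasi-lisse algebras, and it allows infinite and non-conformal extensions as well. The Heisenberg example shows that finiteness cannot be dropped in Case 1 and that the quasi-lisse hypothesis cannot be dropped in Case 2. We do not prove the conjecture for arbitrary $V$; see Remark \ref{open}.

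The method comes from the theory of $C_1$-cofinite modules. Nahm \cite{N} observed that $C_1$-cofiniteness reduces all correlation functions to finitely many. Huang \cite{H1} used such a reduction to derive differential equations. In \cite{H2}, Huang constructed a vertex tensor category structure on the $C_1$-cofinite modules. One of the main observations there is that the equations do not require the module at infinity to be $C_1$-cofinite.

We take this observation one step further and place at infinity an object that is not even graded, namely a functional on $W$ lying over a point $p\in X_V$. The reduction still works, but the equations may now have an irregular singularity at infinity. We show that $p$ lifts to $X_W$ as soon as one such functional has correlation functions of polynomial growth. In Case 2, the Poisson geometry of $X_V$ makes the singularity regular. In Case 1 it can be irregular, and we show that the finiteness of $W$ over $V$ prevents all the functionals from growing exponentially.

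Correlation functions of functionals on $C_2$-quotients were used for orbifolds by Miyamoto \cite{M2}. The equations in Section 4 are a version of the Knizhnik--Zamolodchikov equations with a parameter studied in \cite{FMTV}. The induction in Section 2 is analogous to the reduction of depth of Moy and Prasad \cite{MP}.

This paper is organized as follows: Section 2 contains the lifting criterion. In Section 3, we give the reduction of correlation functions and apply it to quasi-lisse algebras. In Section 4, we estimate the growth of correlation functions when $V$ is affine. In Section 5, we prove Theorem \ref{main} and Corollary \ref{main-cor}.

\section{A criterion for lifting a point of the associated variety}

We fix $V\subset W$ as in the first two sentences of Theorem \ref{main}. We write $Y(w,t)=\sum_n w_{(n)}t^{-n-1}$, and we denote the grading and translation operators of $W$ by $L(0)$ and $T$. Recall that $C_2(V)$ is spanned by the elements $u_{(-2)}v$, and that the product and the bracket of $R_V$ are induced by $u_{(-1)}v$ and $u_{(0)}v$.

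For $v\in V$ and $p\in X_V$, let $v(p)$ be the value at $p$ of the image of $v$ in $R_V$. For a graded $V$-module $M$, let $K_p(M)$ be the span of the elements
\[
v_{(-1)}w-v(p)w,\qquad v_{(-n)}w\qquad (v\in V,\ w\in M,\ n\ge2),
\]
and let $F_p(M)=M/K_p(M)$. The functor $F_p$ is right exact, and $F_p(V)=\C$.

Let $C_1(M)$ be the span of the elements $v_{(-1)}w$ with $v$ of positive weight. The module $M$ is $C_1$-cofinite if $\dim M/C_1(M)<\infty$. If the weights of $M$ are bounded below, induction on the weight then shows that $M/\mathrm{span}\{v_{(-2)}w\}$ is a finitely generated $R_V$-module. In particular, $\dim F_p(M)<\infty$.

We identify $F_p(W)^*$ with the space of functionals on $W$ that vanish on $K_p(W)$. For a functional $\theta$ and an operator $A$, we write $\theta A$ for $\theta\circ A$. We shall use the formulas
\begin{align}
[a_{(m)},b_{(n)}]&=\sum_{k\ge0}\binom mk(a_{(k)}b)_{(m+n-k)},\label{comm}\\
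(a_{(m)}b)_{(n)}&=\sum_{k\ge0}(-1)^k\binom mk\left(a_{(m-k)}b_{(n+k)}-(-1)^mb_{(m+n-k)}a_{(k)}\right).\label{assoc}
\end{align}

\begin{prop}\label{criterion}
Let $p\in X_V$. Assume that there are a nonzero $\theta\in F_p(W)^*$ and $n_0\ge1$ such that $\theta w_{(-n)}=0$ for all $w\in W$ and $n>n_0$. Then $p$ is in the image of $X_W$.
\end{prop}

\begin{proof}
We need only show that the maximal ideal of $p$ generates a proper ideal of $R_W$. Suppose that it does not. Then there is an identity
\begin{equation}\label{unit}
\one=\sum_jf^j_{(-1)}y^j+\sum_la^l_{(-2)}b^l
\end{equation}
with finitely many terms, where $f^j\in V$, $f^j(p)=0$ and $y^j,a^l,b^l\in W$. Let $S_2$ be the span of all these elements. Define finite-dimensional spaces $S_2\subset S_3\subset\cdots$ by
\[
S_{n+1}=S_n+\mathrm{span}\{a_{(k)}b\mid a,b\in S_n,\ k\ge-1\}.
\]
For $n\ge1$, let $\Omega_n$ be the space of $\chi\in W^*$ such that
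\[
\chi f^j_{(-1)}=0\ \text{ for all }j,\qquad \chi w_{(-m)}=0\ \text{ for all }m>n\text{ and }w\in S_m.
\]
Then $\theta\in\Omega_{n_0}$. We show that $\Omega_n\ne0$ implies $\Omega_{n-1}\ne0$ when $n\ge2$.

Let $\chi\in\Omega_n$ and $w\in S_n$. By \eqref{comm}, the commutator $[w_{(-n)},f^j_{(-1)}]$ is a combination of modes $u_{(-i)}$ with $u\in S_{n+1}$ and $i\ge n+1$. For $m\ge n$ and $w'\in S_m$, the commutator $[w_{(-n)},w'_{(-m)}]$ is a combination of modes $u_{(-i)}$ with $u\in S_{m+1}$ and $i\ge m+1$. All these modes annihilate $\chi$. Hence the maps $\chi\mapsto\chi w_{(-n)}$, for $w\in S_n$, preserve $\Omega_n$ and commute on it.

Each of these maps has square zero. Indeed, \eqref{assoc} gives
\[
(w_{(-1)}w)_{(1-2n)}=\sum_{i\ge1}w_{(-i)}w_{(i-2n)}+\sum_{k\ge0}w_{(-2n-k)}w_{(k)}.
\]
The left-hand side annihilates $\chi$, since $w_{(-1)}w\in S_{n+1}$ and $2n-1>n$. The second sum and the terms with $i>n$ also annihilate $\chi$. For $i<n$, we commute the two factors and use \eqref{comm} to see that these terms annihilate $\chi$ too. The remaining term gives $\chi w_{(-n)}^2=0$.

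Finitely many commuting nilpotent operators on a nonzero space have a nonzero common kernel. Applying this to a basis of $S_n$, we obtain $\Omega_{n-1}\ne0$.

Thus there is a nonzero $\chi\in\Omega_1$. Take the $(-1)$-st mode of \eqref{unit} and expand it by \eqref{assoc}. The left factor of each resulting term is either some $f^j_{(-1)}$ or a mode $s_{(-m)}$ with $s\in S_2$ and $m\ge2$. So $\chi=\chi\one_{(-1)}=0$, a contradiction.
\end{proof}

\section{$C_1$-cofiniteness and correlation functions}

For $w_1,\dots,w_N\in W$, locality allows us to regard
\[
\Psi(w_1,\dots,w_N;z)=Y(w_1,z_1)\cdots Y(w_N,z_N)\one
\]
as an element of $W[[z_1,\dots,z_N]][(z_i-z_j)^{-1}\mid i\ne j]$. Its component $\Psi_n$ in $W_n$ is a rational function. If the $w_i$ are homogeneous, then $\Psi_n$ is homogeneous of degree $n-\sum_i\wt w_i$. For $\theta\in F_p(W)^*$, we set
\[
\Phi(w_1,\dots,w_N;z)=\theta(\Psi(w_1,\dots,w_N;z)),\qquad \langle w,u\rangle=\theta(Y(w,t)u)\in\C((t)).
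\]
Thus $\langle w,u\rangle=\Phi(w,u;t,0)$. The hypothesis of Proposition \ref{criterion} says that the series $\langle w,u\rangle$ are Laurent polynomials whose degrees are bounded above independently of $w$ and $u$.

\begin{lemma}
For $v\in V$ and $n\ge1$, we have
\begin{align}\label{ward}
&\Phi(\dots,v_{(-n)}w_i,\dots;z)=\delta_{n,1}v(p)\,\Phi(w_1,\dots,w_N;z)\nonumber\\
&\qquad-\sum_{j\ne i}\sum_{k\ge0}\binom{-n}{k}(z_j-z_i)^{-n-k}\,\Phi(w_1,\dots,v_{(k)}w_j,\dots,w_N;z).
\end{align}
\end{lemma}

\begin{proof}
Apply the residue theorem in $\xi$ to each homogeneous component of
\[
(\xi-z_i)^{-n}\,Y(v,\xi)\Psi(w_1,\dots,w_N;z).
\]
The sum of the residues at the points $z_j$ is
\[
\Psi(\dots,v_{(-n)}w_i,\dots)+\sum_{j\ne i}\sum_{k\ge0}\binom{-n}{k}(z_j-z_i)^{-n-k}\,\Psi(\dots,v_{(k)}w_j,\dots).
\]
Expansion at infinity shows that this equals $\sum_{k\ge0}\binom{-n}k(-z_i)^kv_{(-n-k)}\Psi$. Now apply $\theta$.
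\end{proof}

The next lemma is the reduction of \cite{N}, \cite{H1} and \cite{H2}, with $\theta$ in place of an element of a contragredient module.

\begin{lemma}\label{reduction}
Let $M_1,\dots,M_N$ be graded $V$-submodules of $W$, and let $U_i\subset M_i$ be finite-dimensional graded subspaces with $M_i=U_i+C_1(M_i)$.
\begin{enumerate}
\item If $w_i\in M_i$ are homogeneous of total weight $D$, then $\Phi(w_1,\dots,w_N;z)$ is a linear combination of functions $\Phi(u_1,\dots,u_N;z)$ with $u_i\in U_i$. The coefficients are polynomials in the $(z_i-z_j)^{-1}$ of degree at most $D$.
\item If $w_i\in M_i$ for all $i$ and $w_i\in K_p(M_i)$ for some $i$, then there is such an expression in which the coefficients have no constant terms.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove Part 1 by induction on $D$. By linearity, we may assume either that all $w_i\in U_i$, or that some $w_i$ equals $v_{(-1)}w$ with $v$ homogeneous of positive weight. In the latter case we use \eqref{ward} with $n=1$. The first term on the right has smaller total weight. The term indexed by $k$ has total weight $D-k-1$ and a coefficient of degree $k+1$. So the induction hypothesis applies. Part 2 follows from \eqref{ward} and Part 1.
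\end{proof}

We now apply this lemma to quasi-lisse algebras. We use the theorem of Arakawa and Kawasetsu \cite{AK} that an $\N$-graded quasi-lisse vertex operator algebra has only finitely many simple ordinary modules up to isomorphism.

\begin{prop}\label{quasi-lisse}
In Case 2 of Theorem \ref{main}, let $\pi:W\to V$ be a projection of graded $V$-modules. For $p\in X_V$, define $\theta\in F_p(W)^*$ by $\theta(w)=\pi(w)(p)$. Then the series $\langle w,u\rangle$, for $w,u\in W$, are Laurent polynomials whose degrees are bounded above independently of $w$ and $u$.
\end{prop}

\begin{proof}
The scaling action on $X_V$ rescales the Poisson bracket, so it permutes the symplectic leaves. Since there are finitely many leaves, it preserves each of them. Hence the Euler vector at $p$ is the value of a Hamiltonian vector field. That is, there is $a\in V$, not necessarily homogeneous, such that the operator
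\[
H=L(0)-a_{(0)}
\]
satisfies $(Hv)(p)=0$ for all $v\in V$. Then $\theta H=0$. Since $[H,v_{(-n)}]=(Hv)_{(-n)}+(n-1)v_{(-n)}$, the operator $H$ acts on $F_p(M)$ for every graded $V$-module $M$.

The operator $L^c=L(0)-\omega_{(1)}$ commutes with the action of $V$ and vanishes on $V$, so also $\theta L^c=0$. Applying $\theta H$ and $\theta L^c$ to $Y(w,t)u$, we obtain
\begin{align}
t\partial_t\langle w,u\rangle&=-\langle Hw,u\rangle-\langle w,Hu\rangle,\label{at-infinity}\\
t\partial_t\langle w,u\rangle&=t\langle\omega_{(0)}w,u\rangle-\langle L^cw,u\rangle-\langle w,L^cu\rangle.\label{at-zero}
\end{align}

We first bound the eigenvalues of $H$. Let $M$ be a finitely generated graded submodule of $W$. Then $L^c$ has finitely many eigenvalues on $M$, and it acts by a scalar on each simple graded subquotient. Such a subquotient is therefore a simple ordinary module with a shifted grading, and its lowest weight belongs to a finite set. As the weight spaces of $M$ are finite-dimensional, $M$ has finite length.

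Its composition factors are quotients of finitely generated submodules of $W$, so they are $C_1$-cofinite. Each is obtained from one of finitely many modules with lowest weight $0$ by a nonnegative shift of the grading. This shift is added to the eigenvalues of $H$. By the right exactness of $F_p$, there is a constant $C$, independent of $M$, such that all eigenvalues of $H$ on $F_p(M)$ have real part at least $-C$.

Now let $\Lambda$ be the $\C[t^{-1}]$-span of the series $\langle w,u\rangle$ for $w,u\in M$. Let $\Lambda_0$ be the $\C[t]$-span of the series $t^j\langle w,u\rangle$, where $w,u\in M$ are homogeneous and $j\ge\wt w+\wt u$ is an integer. By Lemma \ref{reduction}, both modules are finitely generated. By \eqref{at-infinity} and \eqref{at-zero}, both are stable under $t\partial_t$.

For each $k$, the space $\Lambda\cap t^{-k}\Lambda_0$ is finite-dimensional. To see this, choose a basis of the $\C(t)$-span of $\Lambda$. The coordinates of elements of $t^{-k}\Lambda_0$ have a common denominator, while those of elements of $\Lambda$ have degrees bounded above. Each $\langle w,u\rangle$ lies in one of these intersections, so it is annihilated by a nonzero polynomial in $t\partial_t$. It is therefore a Laurent polynomial.

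Suppose that $\Lambda\ne0$. Since $\Lambda$ is finitely generated, its elements have a largest degree $d$. Let $\beta(w,u)$ be the coefficient of $t^d$ in $\langle w,u\rangle$. Then $\beta\ne0$, and by Part 2 of Lemma \ref{reduction} it is a bilinear form on $F_p(M)$. By \eqref{at-infinity},
\[
\beta(Hw,u)+\beta(w,Hu)=-d\,\beta(w,u).
\]
So $-d$ is a sum of two eigenvalues of $H$ on $F_p(M)$, and $d\le2C$. Any two elements of $W$ lie in some such $M$, and the proposition follows.
\end{proof}

\section{Growth of correlation functions in the affine case}

In this section, $V$ is affine and $W$ is a finite extension of $V$. We fix $p\in X_V$. Choose $m$ such that $U=\bigoplus_{n\le m}W_n$ generates $W$. The space $U$ is stable under $J_{(n)}$ for $J\in\g$ and $n\ge0$. By the Poincar\'e--Birkhoff--Witt theorem, $W=U+C_1(W)$. In particular, $U$ spans $F_p(W)$. We let $\g$ act on $U$ by zero modes. Its center acts diagonalizably, since it acts by scalars on each simple $V$-module.

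For $\theta\in F_p(W)^*$, let $\Phi^N(z)$ be the restriction of $\Phi(\,\cdot\,;z)$ to $U^{\otimes N}$. By \eqref{sugawara}, we have $T=\sum_a\sum_{n\ge0}(J_a)_{(-n-1)}(J^a)_{(n)}$. Put $P=\sum_aJ_a(p)J^a\in\g$. Then \eqref{ward} gives
\begin{equation}\label{kz}
\frac{\partial\Phi^N}{\partial z_i}=\Phi^N\,(P_i+B_i(z)),\qquad B_i(z)=\sum_{j\ne i}\sum_{l\ge0}(z_j-z_i)^{-l-1}B_{ij}^l,
\end{equation}
where
\[
B_{ij}^l=-\sum_{n+k=l}\binom{-n-1}{k}\sum_a\big((J^a)_{(n)}\big)_i\big((J_a)_{(k)}\big)_j
\]
and the outer subscripts indicate tensor factors. The operator $B_{ij}^l$ lowers the total weight by $l$ and commutes with the diagonal action of $\g$. We fix a Hermitian norm on $U$ and use the induced norms on tensor powers and their duals. Then $\|P_i\|=\|P\|$ for all $N$.

The first lemma says that a bounded cluster of points grows no faster than a single point. This is where the finiteness of $W$ over $V$ is used.

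\begin{lemma}\label{cluster}
The series $\Phi(w_1,\dots,w_N;z)=\sum_n\theta(\Psi_n(w_1,\dots,w_N;z))$ converges locally uniformly where the $z_i$ are distinct.

Fix a partition $I_1\sqcup\dots\sqcup I_r$ of $\{1,\dots,N\}$, and fix $x_1,\dots,x_N\in\C$ that are distinct within each block. For $y\in\C^r$, let $y+x$ be the point with coordinates $y_\alpha+x_i$ for $i\in I_\alpha$. Define $\Theta_n(y)\in(U^{\otimes N})^*$ by
\[
\Theta_n(y)(u_1,\dots,u_N)=\sum_{n_1+\dots+n_r=n/2}\Phi\big(\Psi_{n_1}(u_{I_1};x_{I_1}),\dots,\Psi_{n_r}(u_{I_r};x_{I_r});y\big).
\]
Then there are constants $K$ and $C$ such that, whenever $|y_\alpha-y_\beta|\ge K$ for all $\alpha\ne\beta$,
\begin{equation}\label{cluster-bound}
\Phi^N(y+x)=\sum_{n\in\N}\Theta_n(y),\qquad \|\Theta_n(y)\|\le C\,(2/3)^n\,\|\Phi^r(y)\|.
\end{equation}
\end{lemma}

\begin{proof}
We start with a standard estimate. Suppose that a formal series $\Theta(s)=\sum_{n\ge0}\Theta_ns^n$ satisfies $s\Theta'=\Theta A(s)$, where $A$ is holomorphic with $\|A\|\le b$ on $|s|\le2$. The Taylor coefficients of $A$ satisfy $\|A_k\|\le b2^{-k}$. Put $\sigma_n=\sum_{k\le n}2^k\|\Theta_k\|$. Comparing coefficients gives $\sigma_n\le(1+2b/n)\sigma_{n-1}$ for $n>2b$. So $\sigma_n$ grows at most polynomially, and
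\begin{equation}\label{fuchs}
\|\Theta_n\|\le C(b)\,(2/3)^n\max_{k\le2b}\|\Theta_k\|.
\end{equation}

Let $D$ be the total weight operator on $U^{\otimes N}$, and put $\Theta(s)=\Phi^N(y+s^2x)\,s^{2D}$. By \eqref{kz}, it satisfies $s\Theta'=\Theta A(s)$ with
\[
A(s)=2D+2\sum_ix_i\Big(s^2P_i+\sum_{j\ne i}\sum_{l\ge0}\frac{s^{2l+2}}{(z_j-z_i)^{l+1}}B_{ij}^l\Big),\qquad z=y+s^2x.
\]
If $i$ and $j$ are in the same block, the fraction is independent of $s$. Take $K=8\max|x_i|+1$. Then the other fractions are holomorphic on $|s|\le2$ and bounded uniformly in $y$.

First take $r=1$ and $y=0$. Then $\Theta(s)$ is the formal series $\sum_ns^{2n}\theta(\Psi_n(\,\cdot\,;x))$. The bound \eqref{fuchs} is locally uniform in $x$, which proves the convergence when all $w_i\in U$. The convergence for arbitrary $w_i$ follows from Lemma \ref{reduction}.

For general $r$, the associativity of $W$ gives the Taylor expansion in $s$ of each rational function $\theta(\Psi_n(\,\cdot\,;y+s^2x))s^{2D}$. Their sum over $n$ converges uniformly on $|s|=2$. Hence $\Theta(s)$ is holomorphic in the disc, with Taylor coefficients $\Theta_n(y)$. By Lemma \ref{reduction}, each $\|\Theta_k(y)\|$ is bounded by a constant times $\|\Phi^r(y)\|$. Now \eqref{fuchs} gives \eqref{cluster-bound}.
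\end{proof}

We shall follow solutions along the four rays with directions $\zeta\in Z=\{\pm1,\pm\sqrt{-1}\}$. Choose $c>0$ such that $\mathrm{Re}(\zeta\lambda)\notin(0,4c]$ for all $\zeta\in Z$ and all eigenvalues $\lambda$ of $P$ on $U$. The following elementary lemma will be used twice.

\begin{lemma}\label{cone}
Let $E=E_+\oplus E_0$ be an orthogonal decomposition of a finite-dimensional Hermitian space, preserved by an operator $A$. Assume that $\mathrm{Re}(Ay,y)\ge4c|y|^2$ on $E_+$ and $\mathrm{Re}(Ay,y)\le c|y|^2$ on $E_0$. Let $y=y_++y_0$ solve $y'=(A+B(\rho))y$ on an interval starting at $\rho_0$, where $\|B(\rho)\|\le c/2$.
\begin{enumerate}
\item If $|y_+|>|y_0|$ at $\rho_0$, then this holds on the whole interval, and $|y_+(\rho)|\ge e^{3c(\rho-\rho_0)}|y_+(\rho_0)|$.
\item If $|y_+|\le|y_0|$ on $[\rho_0,\infty)$, then $|y|=O(e^{2c\rho})$. If in addition $\mathrm{Re}(Ay,y)\le0$ on $E_0$ and $\|B(\rho)\|=O(1/\rho)$, then $y$ has polynomial growth.
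\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y$ is nonzero. Where $|y_+|\ge|y_0|$, we have $|By|\le c|y_+|$ and so $|y_+|'\ge3c|y_+|$. Where $|y_+|\le|y_0|$, we have similarly $|y_0|'\le2c|y_0|$. In particular, $|y_+|-|y_0|$ has positive derivative wherever it vanishes. This proves Part 1 and the first assertion of Part 2. Under the additional assumptions, $|y_0|'\le O(1/\rho)|y_0|$.
\end{proof}

For $A$ we shall take the transpose of $\zeta P_i$, or of its semisimple part. We let $E_+$ be the sum of the generalized eigenspaces whose eigenvalues have positive real part, and $E_0$ the sum of the others. By the Jordan normal form, there is a Hermitian product for which the hypotheses on $A$ hold. In the semisimple case we can also arrange that $\mathrm{Re}(Ay,y)\le0$ on $E_0$.

\begin{lemma}\label{dichotomy}
Let $\theta\in F_p(W)^*$ and $\varphi(t)=\Phi^2(t,0)$. Either $\varphi$ is a Laurent polynomial, or there are $\zeta\in Z$ and $b$ such that $\|\varphi(\rho\zeta)\|\ge\rho^{-b}e^{3c\rho}$ for all large $\rho$.
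\end{lemma}

\begin{proof}
Write $P=P^s+P^n$, where $P^n\in[\g,\g]$ is nilpotent and commutes with $P^s$, and $P^s$ acts diagonalizably on $U$. By the Jacobson--Morozov theorem for the centralizer of $P^s$, there is a semisimple $h\in[\g,\g]$ with $[h,P^s]=0$ and $[h,P^n]=2P^n$. Let $h$ act diagonally on $U\otimes U$. On each ray choose a branch of $t^{h/2}$, and put $\psi(t)=\varphi(t)t^{h/2}$. Since $B_1$ commutes with $h$, equation \eqref{kz} becomes
\[
\psi'=\psi\big(P^s_1+t^{-1}P^n_1+(2t)^{-1}h+B_1\big)=\psi\big(P_1^s+O(1/t)\big).
\]
By Lemma \ref{cone}, along each of the four rays $\psi$ either has polynomial growth or is bounded below by a positive multiple of $e^{3c\rho}$. In the latter case we obtain the second alternative.

Otherwise, $\varphi$ has polynomial growth on all four rays. For large $k$, the function $t^k\varphi(t)$ is entire by Lemma \ref{cluster}, and it is of exponential type by \eqref{kz} and Gronwall's inequality. The Phragm\'en--Lindel\"of theorem in the four quadrants shows that it is a polynomial.
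\end{proof}

We can now prove the main result of this section. If every functional grew exponentially, we could move arbitrarily many points to infinity, each contributing an exponential factor. But these points can be arranged in four clusters, and this will contradict Lemma \ref{cluster}.

\begin{prop}\label{affine}
If $F_p(W)\ne0$, then there is a nonzero $\theta\in F_p(W)^*$ for which $\Phi^2(t,0)$ is a Laurent polynomial.
\end{prop}

\begin{proof}
Suppose that every nonzero element of $F_p(W)^*$ satisfies the second alternative of Lemma \ref{dichotomy}. Fix one such $\theta$ and an integer $n\ge2$. For a large real number $R$, put
\[
R_j=(1-j/n^2)R\qquad(1\le j\le n),
\]
so that $R>R_1>\dots>R_n\ge R/2$.

\medskip\noindent\emph{The lower bound.} We claim that for $0\le N\le n$ there are $\zeta_1,\dots,\zeta_N\in Z$, a constant $\varepsilon>0$ and a sequence of values of $R$ tending to infinity along which
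\begin{equation}\label{lower}
\lambda_N(R):=\|\Phi^{N+1}(R_1\zeta_1,\dots,R_N\zeta_N,0)\|\ge\varepsilon\,e^{3c(R_1+\dots+R_N)}.
\end{equation}
For $N=0$ this holds because $\theta|_U\ne0$.

Assume the claim for some $N<n$, and write $y=(R_1\zeta_1,\dots,R_N\zeta_N)$. After passing to a subsequence, $\Phi^{N+1}(y,0)/\lambda_N(R)$ converges to a nonzero limit. The distances between the $N+1$ points tend to infinity. So by Lemma \ref{reduction}, the limit
\[
\chi(w_1,\dots,w_{N+1})=\lim\Phi(w_1,\dots,w_{N+1};y,0)/\lambda_N(R)
\]
exists for all $w_i\in W$, and it vanishes if some $w_i\in K_p(W)$. Thus the functionals $\chi(u_1,\dots,u_N,\,\cdot\,)$, for $u_i\in U$, belong to $F_p(W)^*$, and not all of them are zero.

For fixed $t\ne0$, apply Lemma \ref{cluster} to $N+2$ points, with the last two forming a block with offsets $t$ and $0$. The other blocks are singletons with offset $0$. By \eqref{cluster-bound}, we may pass to the limit term by term. We obtain
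\begin{equation}\label{limit}
\Phi^{N+2}(y,t,0)/\lambda_N(R)\longrightarrow\eta(t),
\end{equation}
where
\[
\eta(t)(u_1,\dots,u_N,w,u)=\chi(u_1,\dots,u_N,Y(w,t)u).
\]
For fixed $u_1,\dots,u_N$, this is the two-point function of an element of $F_p(W)^*$. Hence $\eta'=\eta\,(P_{N+1}+O(1/t))$. By our assumption, there are $\zeta=\zeta_{N+1}\in Z$ and $b$ such that $\|\eta(\rho\zeta)\|\ge\rho^{-b}e^{3c\rho}$ for large $\rho$.

Use the decomposition and the Hermitian product of Lemma \ref{cone} for $\zeta P_{N+1}$. By Part 2 of that lemma, there are arbitrarily large $\rho_0$ at which $|\eta_+(\rho_0\zeta)|>|\eta_0(\rho_0\zeta)|$. Choose one so large that $\|B_{N+1}(z)\|\le c/2$ whenever $z_{N+1}$ has distance at least $\rho_0$ from all the other points. By \eqref{limit}, for large $R$ the vector $\Phi^{N+2}(y,\rho_0\zeta,0)$ satisfies the same strict inequality. Its norm is at least a fixed positive multiple of $\lambda_N(R)$.

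Now move $t=\rho\zeta$ from $\rho=\rho_0$ to $\rho=R_{N+1}$. Its distance from the points of $y$ is at least $R/n^2$, and its distance from $0$ is at least $\rho_0$. So for large $R$, Part 1 of Lemma \ref{cone} applies to \eqref{kz} along this path. It gives
\[
\lambda_{N+1}(R)\ge\varepsilon'e^{3cR_{N+1}}\lambda_N(R)
\]
with $\varepsilon'>0$ independent of $R$. This proves \eqref{lower}.

\medskip\noindent\emph{The upper bound.} Put $\mu=\|P\|+1$, which is independent of $n$. Choose $K_0$ such that, for systems of at most $n+1$ points, $\|B_i(z)\|\le1$ whenever $z_i$ has distance at least $K_0$ from the other points.

For $j=1,\dots,n$ in this order, move the $j$-th point outward along its ray from $R_j\zeta_j$ to $(R-jK_0)\zeta_j$. For large $R$, all mutual distances stay at least $K_0$. The total length of the paths is at most $\sum_jjR/n^2\le R$. By Gronwall's inequality, the norm of $\Phi^{n+1}$ changes by a factor of at most $e^{\mu R}$.

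The new configuration consists of the point $0$ and at most four clusters. The centers of the clusters are points $R\zeta$ with $\zeta\in Z$, and the offsets are independent of $R$. By Lemma \ref{cluster}, the norm of $\Phi^{n+1}$ at this configuration is bounded by a constant times the norm of $\Phi^r$ at the centers and $0$, where $r\le5$. Moving these centers inward along their rays and using Gronwall's inequality again, we bound the latter norm by a constant times $e^{4\mu R}$. Therefore
\[
\lambda_n(R)\le C_n\,e^{5\mu R},
\]
with $C_n$ independent of $R$.

Comparing this with \eqref{lower} for $N=n$, we obtain $3cn/2\le5\mu$. This is false for large $n$.
\end{proof}

\section{Proof of the main theorem}

\noindent\emph{Proof of Theorem \ref{main}.} Let $p\in X_V$. In Case 1, the $V$-module $W$ is completely reducible, so $V$ is a direct summand and $F_p(W)\ne0$. Let $\theta$ be given by Proposition \ref{affine}. Then the series $\langle w,u\rangle$ for $w,u\in U$ are Laurent polynomials of bounded degree. By Lemma \ref{reduction}, every $\langle w,u\rangle$ with $w,u\in W$ is a $\C[t^{-1}]$-linear combination of these. So the same bound holds for all $w$ and $u$.

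In Case 2, Proposition \ref{quasi-lisse} gives a functional $\theta$ with the same property, and $\theta(\one)=1$. In both cases, Proposition \ref{criterion} shows that $p$ is in the image of $X_W$. \hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary \ref{main-cor}.} In Case 2, if $W$ is $C_2$-cofinite, then $X_W$ is finite, and hence so is $X_V$. Since $R_V$ is finitely generated, it is finite-dimensional.

In Case 1, the $V$-module $W$ is $C_1$-cofinite, so $R_W$ is a finitely generated $R_V$-module. Thus $W$ is finitely strongly generated and $X_W\to X_V$ is finite. Since it is surjective, the dimensions agree.

Suppose that $W$ is quasi-lisse, and let $f\in S(\g)^{\g}$ be homogeneous of positive degree. The derivation $\{f,\cdot\}$ of $R_W$ annihilates the image of $R_V$. The coordinate ring of each irreducible component of $X_W$ is finite over this image, so the induced derivation on it is zero. Hence $f$ is constant on each leaf and takes only finitely many values on $X_W$. Being homogeneous, it vanishes there. By surjectivity it vanishes on $X_V$. So $X_V$ lies in the nilpotent cone of $\g^*$, which has finitely many coadjoint orbits, and $V$ is quasi-lisse.

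Conversely, suppose that $V$ is quasi-lisse. An irreducible closed Poisson subvariety of $X_W$ maps finitely, and therefore generically \'etale, onto an irreducible closed Poisson subvariety of $X_V$. The latter is generically symplectic, so the former is too. Singular loci and degeneracy loci are Poisson subvarieties. By induction on the dimension, $X_W$ has finitely many leaves. \hfill$\Box$

\begin{rema}\label{open}
{\rm The conjecture of \cite{AvEM} for arbitrary $V$ is not settled here. If $W$ is not $C_1$-cofinite over $V$, then Lemma \ref{reduction} no longer gives finite systems of equations. If $W$ is $C_1$-cofinite but $V$ is neither affine nor quasi-lisse, the systems are finite. In that case we have not excluded solutions whose growth at infinity is faster than polynomial but slower than exponential. In the two cases of Theorem \ref{main}, such solutions are excluded by Lemma \ref{dichotomy} and by \eqref{at-infinity}, respectively.}
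\end{rema}

\end{document}
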